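\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\TF}{\mathsf{TF}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\hR}{\widehat{R}}

\title[Finite syzygy representation type and completion]
{Finite syzygy representation type and completion:\\ a short proof}
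\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring. Dey, Kimura, Liu, and Otake proved
that finite and countable syzygy representation type pass between $R$ and its
completion, and thereby settled Schreyer's conjecture. We give a short,
self-contained proof of their theorem. The main step uses Krull's intersection
theorem to split an approximation by syzygies of modules of finite length. It
needs no information about the singular locus. Their theorem that finite syzygy
representation type forces the completion to have an isolated singularity
follows from the same step.
\end{abstract}

\maketitle

\section{Introduction}

A Cohen--Macaulay local ring $R$ has \emph{finite Cohen--Macaulay type} if its
indecomposable maximal Cohen--Macaulay modules fall into finitely many
isomorphism classes. Such a ring has an isolated singularity, by theorems of
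Auslander \cite{Aus} for complete rings, Leuschke and Wiegand \cite{LW00} for
excellent rings, and Huneke and Leuschke \cite{HL} in general. Dao and Takahashi
\cite{DT} showed that it is enough to count the modules that are locally free on
the punctured spectrum.

We write $\CM(R)$ for the category of maximal Cohen--Macaulay modules, $\CM_0(R)$
for the subcategory of those locally free on the punctured spectrum, $\fl(R)$
for the category of modules of finite length, and $\hR$ for the completion of
$R$. The remaining notation is recalled in Section~\ref{sec:notation}. Our
purpose is to give simpler proofs of two theorems of Dey, Kimura, Liu, and Otake
\cite[Theorems 1.1 and 1.2]{DKLO}. The first extends the results above to
syzygies and to the completion.

\begin{theorem}\label{A}
{\rm(See \ref{isolated} and \ref{dimtwo}.)}
Let $R$ be a Cohen--Macaulay local ring.
\begin{enumerate}
\item If $\add\Omega^n\CM_0(R)$ has finite representation type for some
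$n\ge0$, then $\hR$ has an isolated singularity.
\item Suppose that $\dim R=2$ and that the residue field is algebraically
closed. Then $\add\Omega^n\fl(R)$ has finite representation type for some
$n\ge0$ if and only if $\hR$ has an isolated singularity and the Grothendieck
group of $\fmod(\hR)$ is finitely generated.
\end{enumerate}
\end{theorem}

Schreyer \cite{Sch} conjectured that finite Cohen--Macaulay type holds for $R$
exactly when it holds for $\hR$. Wiegand \cite{Wie} proved descent, and Leuschke
and Wiegand \cite{LW00} proved ascent for excellent rings. The full conjecture is
the case $n=0$ of part (2) of the main theorem below. According to \cite{DKLO},
this case was also obtained by Kobayashi in unpublished work.

\begin{theorem}\label{B}
{\rm(See \ref{main}.)}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$, and let $n\ge0$.
\begin{enumerate}
\item $\add\Omega^n\CM_0(R)$ has finite (resp.\ countable) representation type
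if and only if $\add\Omega^n\CM_0(\hR)$ does.
\item $\add\Omega^n\CM(R)$ has finite representation type if and only if
$\add\Omega^n\CM(\hR)$ does.
\item If $n\in\{d,d+1\}$, then the category $\TF_n(R)$ of $n$-torsionfree
modules has finite representation type if and only if $\TF_n(\hR)$ does.
\end{enumerate}
\end{theorem}

The proof in \cite{DKLO} first shows that $\hR$ has an isolated singularity. It
does so by bounding annihilators of $\Ext$ and applying results of Dao and
Takahashi \cite{DT} and Mifune \cite{Mif} on the singular locus. This gives
$\CM(\hR)=\CM_0(\hR)$, and a theorem of Takahashi \cite{T10} then reduces the
problem to syzygies of modules of finite length. The shortcut for $n=0$ in
\cite[Remark 4.9(2)]{DKLO} has the same two stages.

We replace both stages by one argument, Proposition~\ref{key}. Suppose that the
$d$-th syzygies of modules of finite length have finitely many indecomposable
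summands. Approximate a maximal Cohen--Macaulay module $M$ by a sum of these
summands. If the approximation did not split, Krull's intersection theorem would
keep its extension class nonzero while $M$ is cut down to finite length, one
regular element at a time. The defining property of an approximation forbids
this. So $M$ is itself a sum of these summands. Since $R$ and $\hR$ have the
same modules of finite length, only a counting argument remains.

The ingredients have precedents. The use of Krull's theorem along powers of a
parameter comes from \cite[Proposition 4.3]{DT} and the proof of
\cite[Proposition 2.4(2)]{Kim}, where it controls annihilators. Here it produces
a splitting. Approximations go back to Auslander and Smal\o\ \cite{AS}, and the
counting argument is Wiegand's \cite{Wie}. Mifune and Tanigawa \cite{MT} use
approximations in a way that gives another route to Schreyer's conjecture; see
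Remark~\ref{compare}.

The proofs of Theorem~\ref{A}(1) and Theorem~\ref{B} use only textbook facts.
The ``if'' part of Theorem~\ref{A}(2) also uses a theorem on rational surface
singularities, as it does in \cite{DKLO}. We do not treat the applications to
Gorenstein projective modules in \cite[Sections 5 and 6]{DKLO}, or the list of
equivalent conditions in \cite[Theorem 3.7]{DKLO}.

\section{Notation and terminology}\label{sec:notation}

Throughout, $(R,\m)$ is a commutative Noetherian local ring and $\fmod(R)$ is
the category of finitely generated $R$-modules. Modules are finitely generated
unless we say otherwise. We put $\widehat M=M\otimes_R\hR$ and
$M^*=\Hom_R(M,R)$. The ring $R$ has an \emph{isolated singularity} if $R_\p$ is
regular for all primes $\p\ne\m$.

\begin{chunk}
\textbf{Representation type.}
For a subcategory $\X$ of $\fmod(R)$, the category $\add\X$ consists of the
direct summands of finite direct sums of modules in $\X$. We say that $\X$ has
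\emph{finite} (resp.\ \emph{countable}) \emph{representation type} if the set of
isomorphism classes of indecomposable modules in $\X$ is finite (resp.\ at most
countable).
\end{chunk}

\begin{chunk}\label{syz}
\textbf{Syzygies.}
We write $\Omega^nM$ for an $n$-th syzygy of $M$ in any resolution by finitely
generated free modules, with $\Omega^0M=M$. It is unique up to free summands,
and there is a natural isomorphism
\[
\Ext^1_R(\Omega^nM,-)\cong\Ext^{n+1}_R(M,-)
\]
of functors on all $R$-modules. The category $\Omega^n\X$ consists of all $n$-th
syzygies of modules in $\X$. We abbreviate
\[
\Sy_n(R)=\add\Omega^n\fl(R).
\]
Every module in $\Sy_n(R)$ is locally free on the punctured spectrum, and
$R\in\Sy_n(R)$ if $n\ge1$. If $R$ is Cohen--Macaulay of dimension $d$, the depth
lemma gives $\Omega^d\fmod(R)\subseteq\CM(R)$.
\end{chunk}

\begin{chunk}\label{tf}
\textbf{Torsionfree modules.}
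For a free presentation $F_1\to F_0\to M\to0$, put
$\Tr M=\Coker(F_0^*\to F_1^*)$. The category $\TF_n(R)$ consists of the modules
$M$ with $\Ext^j_R(\Tr M,R)=0$ for $1\le j\le n$. It is closed under finite
direct sums and direct summands. The module $\Ext^1_R(\Tr M,R)$ is the kernel of
$M\to M^{**}$, so it vanishes if $M$ embeds in a free module; see \cite{AB}.
\end{chunk}

\begin{chunk}
\textbf{Standard facts.}
We use the following results; see \cite{BH} and \cite{LW12}.
\begin{enumerate}
\item (Krull) If $E\in\fmod(R)$ and $x\in\m$, then $\bigcap_t x^tE=0$.
\item (Krull--Schmidt) Over a complete local ring, the decomposition of a module
into indecomposables is unique up to isomorphism and order.
\item (Dickson) Any set of pairwise incomparable elements of $\mathbb N^r$,
ordered componentwise, is finite.
\item (Auslander--Buchsbaum--Serre) A local ring is regular if and only if its
residue field has finite projective dimension. Localizations of regular local
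rings are regular.
\end{enumerate}
\end{chunk}

\section{Finite syzygy representation type}

The main result of this section is Proposition~\ref{key}. We combine it with a
comparison of $\Sy_n(R)$ and $\Sy_n(\hR)$ to prove Theorem~\ref{A}(1).

\begin{prop}\label{key}
Let $M$ be a nonzero Cohen--Macaulay $R$-module of dimension $s$, and let
$n\ge0$. Then $\Omega^nM$ belongs to $\Sy_{n+s}(R)$ in each of the following
cases:
\begin{enumerate}
\item[(a)] $\Sy_{n+s}(R)$ has finite representation type;
\item[(b)] $M$ is locally free on the punctured spectrum.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Sy=\Sy_{n+s}(R)$ and $N=\Omega^nM$. If $n=s=0$, then $N$ has finite length
and we are done. So assume $n+s\ge1$, in which case $R\in\Sy$.

Choose one module $C$ from each isomorphism class of indecomposables in $\Sy$,
choose a finite generating set of the $R$-module $\Hom_R(C,N)$, and take one
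copy of $C$ for each generator. Let $Y$ be the direct sum of all these copies,
and let $\pi\colon Y\to N$ be the map given by the generators. Every map from a
module in $\Sy$ to $N$ factors through $\pi$. As $R\in\Sy$, we get an exact
sequence
\begin{equation}\label{approx}
0\longrightarrow X\xrightarrow{\ \iota\ }Y\xrightarrow{\ \pi\ }N
\longrightarrow0.
\end{equation}
The modules $X$ and $Y$ are finitely generated in case (a), but need not be in
case (b). It suffices to show that \eqref{approx} splits, because the image of a
section lies in a finite subsum of $Y$.

For $C\in\Sy$ the map $\Hom_R(C,Y)\to\Hom_R(C,N)$ is surjective, so the map
$\Ext^1_R(C,X)\to\Ext^1_R(C,Y)$ is injective. Taking $C=\Omega^{n+s}L$, we see
that
\begin{equation}\label{inj}
\iota_*\colon\Ext^{n+s+1}_R(L,X)\to\Ext^{n+s+1}_R(L,Y)
\ \text{ is injective for all }L\in\fl(R).
\end{equation}

Suppose that \eqref{approx} does not split. For $i=0,\dots,s$ we construct a
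quotient $M_i$ of $M$ by an $M$-regular sequence of length $i$, and an element
\[
0\ne\xi_i\in E_i:=\Ext^{n+i+1}_R(M_i,X)
\quad\text{with}\quad\iota_*\xi_i=0.
\]
Since $M_s$ has finite length, this will contradict \eqref{inj}. Let $M_0=M$,
and let $\xi_0\in E_0\cong\Ext^1_R(N,X)$ be the class of \eqref{approx}. Given
$M_i$ and $\xi_i$ with $i<s$, choose an $M_i$-regular element $x\in\m$. We claim
that
\[
\textstyle\bigcap_t x^tE_i=0.
\]
In case (a) this is Krull's theorem. In case (b), the module $M_i$ has
projective dimension at most $i$ at each prime $\p\neq\m$, so
$Z=\Omega^{n+i}M_i$ is locally free on the punctured spectrum. Some power $x^t$
therefore kills $\Ext^1_R(Z,\Omega Z)$. Multiplication by $x^t$ on $Z$ then
factors through a free module, so $x^t$ kills $\Ext^1_R(Z,X)\cong E_i$. This
proves the claim.

After replacing $x$ by a power, we may thus assume that $\xi_i\notin xE_i$. Put
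$M_{i+1}=M_i/xM_i$. The sequence $0\to M_i\xrightarrow{x}M_i\to M_{i+1}\to0$
induces an exact sequence
\[
E_i\xrightarrow{\ x\ }E_i\xrightarrow{\ \delta\ }E_{i+1}.
\]
Hence $\xi_{i+1}=\delta\xi_i$ is nonzero. The connecting map commutes with
$\iota_*$, so $\iota_*\xi_{i+1}=0$. This completes the construction.
\end{proof}

\begin{cor}\label{sandwich}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $n\ge0$.
\begin{enumerate}
\item $\add\Omega^n\CM_0(R)=\Sy_{n+d}(R)$.
\item If $\Sy_{n+d}(R)$ has finite representation type, then
$\add\Omega^n\CM(R)=\Sy_{n+d}(R)$.
\end{enumerate}
\end{cor}

\begin{proof}
By \ref{syz} we have
$\Sy_{n+d}(R)\subseteq\add\Omega^n\CM_0(R)\subseteq\add\Omega^n\CM(R)$. The
reverse inclusions in (1) and (2) are cases (b) and (a) of
Proposition~\ref{key}.
\end{proof}

\begin{rem}
Part (1) is due to Takahashi \cite[proof of Theorem 2.4]{T10}; see also
\cite[Proposition 2.3]{MatT}. For Theorem~\ref{B}(2) and (3), only case (a) of
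Proposition~\ref{key} is needed.
\end{rem}

The next result is \cite[Proposition 4.2]{DKLO}. We prove it by Wiegand's
counting argument \cite{Wie}, which handles the finite and countable cases
together.

\begin{prop}\label{count}
For each $n\ge0$, the category $\Sy_n(R)$ has finite (resp.\ countable)
representation type if and only if $\Sy_n(\hR)$ does.
\end{prop}

\begin{proof}
Completion is exact, preserves free modules, and identifies $\fl(R)$ with
$\fl(\hR)$. Hence $\Sy_n(\hR)=\add\{\widehat U\mid U\in\Sy_n(R)\}$. By
Krull--Schmidt, each indecomposable in $\Sy_n(\hR)$ is one of the finitely many
indecomposable summands of $\widehat U$ for some indecomposable $U\in\Sy_n(R)$.
This proves the ``only if'' part.

For the converse, we first show that if $\widehat U$ is a direct summand of
$\widehat V$, then $U$ is a direct summand of $V$. Take
$f\colon\widehat U\to\widehat V$ and $g\colon\widehat V\to\widehat U$ with
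$gf=1$. Since $\Hom$ commutes with completion and $\hR=R+\m\hR$, there are
$R$-linear maps $f_0\colon U\to V$ and $g_0\colon V\to U$ that agree with $f$ and
$g$ modulo $\m$. Then $g_0f_0$ is surjective by Nakayama's lemma, and so is an
automorphism of $U$, as required.

Let $(W_i)_{i\in I}$ represent the indecomposables in $\Sy_n(\hR)$. For
$U\in\Sy_n(R)$, let $v(U)\in\mathbb N^{(I)}$ be the finitely supported vector of
multiplicities of the $W_i$ in $\widehat U$. If $U$ and $V$ are indecomposable
and $v(U)\le v(V)$, then $U\cong V$ by the previous paragraph. So $v$ maps the
isomorphism classes of indecomposables in $\Sy_n(R)$ injectively onto a set of
pairwise incomparable elements of $\mathbb N^{(I)}$. This set is countable if
$I$ is countable. It is finite if $I$ is finite, by Dickson's lemma.
\end{proof}

\begin{chunk}\label{shift}
If $\Sy_n(R)$ has finite representation type, then so does $\Sy_{n+j}(\hR)$ for
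every $j\ge0$. Indeed, Proposition~\ref{count} gives $\Sy_n(\hR)=\add G$ for some
$\hR$-module $G$. Then $\Sy_{n+j}(\hR)\subseteq\add(\hR\oplus\Omega^jG)$, and
Krull--Schmidt applies.
\end{chunk}

By Corollary~\ref{sandwich}(1), the following theorem contains
Theorem~\ref{A}(1). It holds without the Cohen--Macaulay hypothesis, as in
\cite[Corollary 3.12]{DKLO}.

\begin{theorem}\label{isolated}
If $\Sy_n(R)$ has finite representation type for some $n\ge0$, then $\hR$ has an
isolated singularity.
\end{theorem}

\begin{proof}
By \ref{shift}, the category $\Sy_{n+1}(\hR)$ has finite representation type.
Let $\p$ be a prime of $\hR$ with $\dim\hR/\p=1$. Then $\hR/\p$ is a
Cohen--Macaulay module of dimension one, so
$\Omega^n(\hR/\p)\in\Sy_{n+1}(\hR)$ by Proposition~\ref{key}(a). This syzygy is
therefore free at $\p$. Thus the residue field of $\hR_\p$ has finite projective
dimension, and $\hR_\p$ is regular. Every nonmaximal prime of $\hR$ is contained
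in such a prime $\p$, so the theorem follows.
\end{proof}

\section{Schreyer-type questions}

In this section we prove Theorem~\ref{B} and then Theorem~\ref{A}(2). For
torsionfree modules we need two known inclusions, which go back to Auslander and
Bridger \cite{AB}.

\begin{lem}\label{torsionfree}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $n\in\{d,d+1\}$. Then
\[
\Sy_n(R)\subseteq\TF_n(R)\subseteq\Omega^{n-d}\CM(R).
\]
\end{lem}

\begin{proof}
If $M\in\TF_n(R)$, extend the presentation $F_0^*\to F_1^*$ of $\Tr M$ to a free
resolution and dualize. This exhibits $M$ as an $n$-th syzygy, and the second
inclusion follows from \ref{syz}.

For the first, let $F$ be a free resolution of $L\in\fl(R)$, and put
$T_i=\Coker(F_i^*\to F_{i+1}^*)$, a transpose of $\Omega^iL$. We show by
induction on $i$ that $\Ext^j_R(T_i,R)=0$ for $1\le j\le i\le d+1$. The case
$j=1$ holds by \ref{tf}. For $j\ge2$, the exact sequence
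$0\to\Ext^i_R(L,R)\to T_{i-1}\to\Omega T_i\to0$ induces an exact sequence
\[
\Ext^{j-2}_R(\Ext^i_R(L,R),R)\longrightarrow\Ext^j_R(T_i,R)\longrightarrow
\Ext^{j-1}_R(T_{i-1},R).
\]
The left term vanishes because $\Ext^i_R(L,R)$ has finite length and
$j-2<d=\depth R$. The right term vanishes by induction. Taking $i=n$ gives
$\Omega^nL\in\TF_n(R)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be Cohen--Macaulay of dimension $d$, and let $n\ge0$.
\begin{enumerate}
\item $\add\Omega^n\CM_0(R)$ has finite (resp.\ countable) representation type
if and only if $\add\Omega^n\CM_0(\hR)$ does.
\item $\add\Omega^n\CM(R)$ has finite representation type if and only if
$\add\Omega^n\CM(\hR)$ does.
\item If $n\in\{d,d+1\}$, then $\TF_n(R)$ has finite representation type if and
only if $\TF_n(\hR)$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be $R$ or $\hR$; both are Cohen--Macaulay of dimension $d$. By
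Corollary~\ref{sandwich}(1), we have $\add\Omega^n\CM_0(A)=\Sy_{n+d}(A)$. By
Corollary~\ref{sandwich}(2), the category $\add\Omega^n\CM(A)$ has finite
representation type if and only if its subcategory $\Sy_{n+d}(A)$ does. For
$n\in\{d,d+1\}$, Lemma~\ref{torsionfree} and Corollary~\ref{sandwich}(2) show in
the same way that $\TF_n(A)$ has finite representation type if and only if
$\Sy_n(A)$ does. All three assertions now follow from Proposition~\ref{count}.
\end{proof}

\begin{rem}\label{compare}
(1) The ascent in Schreyer's conjecture takes only a few lines. If
$\CM(R)=\add G$, then $\Sy_d(\hR)\subseteq\add\widehat G$, because every
$\hR$-module of finite length comes from $R$. So $\Sy_d(\hR)$ has finite
representation type by Krull--Schmidt, and Proposition~\ref{key}(a) gives
$\CM(\hR)=\add\widehat G$.

(2) For singular $R$, the same equality follows from the proof of
\cite[Theorem 3.2]{MT}. That proof uses the classification of contravariantly
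finite resolving subcategories over henselian local rings, begun by Takahashi
\cite{T11} and completed in \cite{MT}. The classification depends on closure
under extensions, through Wakamatsu's lemma. The categories in
Theorem~\ref{main} can fail to have this property when $n\ge1$. For instance,
let $k$ be a field and $R=k[x,y]/(x,y)^2$. Then
$\add\Omega\CM(R)=\add(R\oplus k)$ does not contain $R/(x)$, which is an
extension of $k$ by $k$.
\end{rem}

It remains to prove Theorem~\ref{A}(2). Its deduction follows
\cite[Proposition 4.10]{DKLO} and uses the following theorem of Dao, Iyama,
Takahashi, and Vial.

\begin{chunk}\label{ditv}
(\cite[Corollary 3.3]{DITV}) Let $A$ be an excellent henselian normal local
domain of dimension two with algebraically closed residue field. If the divisor
class group of $A$ is finitely generated, then $\Omega\CM(A)=\add G$ for some
$G\in\fmod(A)$.
\end{chunk}

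\begin{prop}\label{dimtwo}
Let $R$ be Cohen--Macaulay of dimension two with algebraically closed residue
field. The following are equivalent.
\begin{enumerate}
\item $\Sy_n(R)$ has finite representation type for some $n\ge0$.
\item $\hR$ has an isolated singularity, and the Grothendieck group of
$\fmod(\hR)$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. The ring $\hR$ has an isolated singularity by
Theorem~\ref{isolated}. By \ref{shift}, the category $\Sy_{n+2}(\hR)$ has finite
representation type. By Corollary~\ref{sandwich}(2), it contains
$\Omega^{n+2}M$ for every $M\in\fmod(\hR)$. In the Grothendieck group we have
$[M]\equiv\pm[\Omega^{n+2}M]$ modulo $\mathbb Z[\hR]$. So the group is generated
by the classes of the finitely many indecomposables in $\Sy_{n+2}(\hR)$.

$(2)\Rightarrow(1)$. By Serre's criterion, $\hR$ is a normal domain. Its divisor
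class group is a quotient of the Grothendieck group
\cite[Chapter VII, \S4]{Bou}, and so is finitely generated. By \ref{ditv}, we have
$\Omega\CM(\hR)=\add G$ for some $G$. Then $\Sy_3(\hR)\subseteq\add G$ has finite
representation type by Krull--Schmidt, and so does $\Sy_3(R)$ by
Proposition~\ref{count}.
\end{proof}

\end{document}
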